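\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof of scalar curvature rigidity]{A short proof of the scalar curvature rigidity of convex domains in a 3-dimensional warped product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chai and Wang proved a Llarull type theorem for convex domains, possibly with edges and conical points, in a three dimensional warped product. We deduce their theorem from one integral inequality for a linear Dirac equation on smooth domains. Explicit potentials take the place of capillary surfaces, foliations and barriers. The proof also removes the restrictions on the tangent cones of the background metric.
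\end{abstract}

\maketitle

\section{Introduction}

The prototype for the result of this article is due to Llarull.

\begin{theorem}[\cite{Ll}]
If a smooth metric $g$ on the $n$-sphere satisfies $g\geqslant g_{\mathbb S^n}$ and $R_g\geqslant n(n-1)$, then $g=g_{\mathbb S^n}$.
\end{theorem}

Away from two poles, the round metric is a warped product with a logarithmically concave warping function. The theorem has been extended to such warped products using Dirac operators \cite{CZ,BBHW,WXdeg}, $\mu$-bubbles \cite{Gr,HLS} and spacetime harmonic functions \cite{HKKZ}.

Domains with convex boundary were studied with spinors by Lott \cite{Lo}, Wang--Xie \cite{WXdih} and Chai--Wan \cite{CWan}. Chai and Wang \cite{CW}, continuing the capillary surface approach of \cite{Gr,CW23,KY}, obtained a three dimensional theorem in which the domain may end in a face, a smooth point or a conical point. Our aim is a short proof of that theorem.

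Let $g_{S^2}$ be a metric on $S^2$ with Gauss curvature $K>0$, and let
\[
(\bar M,\bar g)=([t_-,t_+]\times S^2,\ \dd t^2+\psi(t)^2g_{S^2}),\qquad (\log\psi)''<0 .
\]
Here $\psi$ is continuous, positive on $(t_-,t_+)$, and smooth wherever it is positive. With $\dd s=\dd t/\psi$ we have $\bar g=\psi^2\hat g$, where
\[
\hat g=\dd s^2+g_{S^2}.
\]
Put $P_\pm=\{t_\pm\}\times S^2$. A \emph{domain} $M\subset\bar M$ is the closure of a connected open set such that $M$ meets both $P_\pm$ and $M'=M\setminus(P_+\cup P_-)$ has smooth boundary $\partial_sM$. We call $\partial_sM$ \emph{convex} if its second fundamental form with respect to $\hat g$ is non-negative. Second fundamental forms and mean curvatures always refer to the outward normal.

\begin{theorem}\label{main}
Let $M$ be a domain with $\partial_sM$ convex, and let $g$ be a smooth metric on $M'$ with
\[
g\geqslant\bar g,\qquad R_g\geqslant R_{\bar g},\qquad H_g\geqslant H_{\bar g}\ \text{ on }\partial_sM .
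\]
Suppose that each of the two ends $t=t_\pm$ is of one of the following types.
\begin{enumerate}[\upshape(a)]
\item $\psi(t_\pm)>0$, the set $P_\pm\cap M$ is a single point, and $g$ extends continuously to this point.
\item $\psi(t)=a_\pm|t-t_\pm|+o(|t-t_\pm|)$ as $t\to t_\pm$, for some $a_\pm>0$.
\item $\psi(t_\pm)>0$, the set $P_\pm\cap M$ is a disk, and $g$ and $\partial_sM$ are smooth up to $P_\pm$. On the disk, $H_g\geqslant H_{\bar g}$. Along its edge, $\alpha\geqslant\bar\alpha$, where $\alpha$ and $\bar\alpha$ are the angles between the outward normals of the disk and of $\partial_sM$ for $g$ and $\bar g$ respectively.
\end{enumerate}
Then $g=\bar g$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{CW}, with any combination of ends. Items (1) and (2) of that theorem, a smooth point and a round conical point, are of type (a). Indeed, $g$ is there a smooth metric on $M$, and a Euclidean tangent cone means that the blow-ups of $g$ converge to a constant metric \cite[Section 4.1]{CW}. Item (3) is of type (b). Item (4) is of type (c), with $\alpha=\gamma$ at $P_+$ and $\alpha=\pi-\gamma$ at $P_-$ in the notation of \cite{CW}.

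In (a) the shape of the tip is arbitrary, as predicted in \cite[Remark 1.3]{CW}. In (b) there is no Ricci curvature condition and no condition on the asymptotics of $g$. We allow $\partial_sM=\emptyset$, so \cite[Theorem 1.6]{CW} follows for all $a_\pm>0$; for this case compare \cite{BBHW,WXdeg}.
\end{remark}

The proof rests on Proposition \ref{inequality}, an inequality on smooth subdomains of $M$ which involves a boundary field $\eta$ and two free vector fields $V$ and $Y$. For the obvious choice of these fields its integrands are non-negative, and the interior one is positive wherever $g\neq\bar g$. It remains to adjust this choice near the ends. At a face we round the edge. At a point we cut off the tip and add to $V$ a large field pointing into $M$, which outweighs all the boundary terms on the cut. Apart from linear elliptic theory, the only global input is the Hodge theorem on a smooth compact manifold with boundary. No index theory on spaces with corners or cones is needed.

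Several ingredients come from earlier work. The twisted Dirac operator goes back to \cite{Ll,GS,Lo}, and its use with a potential on warped products to \cite{CZ}. The closest work is that of Chai--Wan \cite{CWan}, who build on \cite{WXdih} and prove the theorem when $\partial M$ is smooth. Their estimate is Proposition \ref{inequality} for the obvious choice of fields; see \cite{WXconf} for general gradient potentials. The free boundary field $\eta$ is Brendle's \cite{Br}, and our rounding of edges follows Gromov \cite{Gr}, Brendle--Wang \cite{BW} and Bi \cite{Bi}. Perturbing the potential near a zero of $\psi$ is an idea from \cite{Gr,HLS,BBHW,WXdeg}. The field $Y$ comes from the usual proof of Hardy's inequality, and it plays the role of the conformal blow-up in \cite{CLZ}. What we add is the choice of $V$ and $Y$ at ends of types (a) and (b), where the direction of $V$ is obtained from convexity alone.

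The plan of the article is the following.

In Section \ref{sec:dirac}, we prove the inequality, reduce Theorem \ref{main} to a local construction at each end, and carry it out for type (c).

In Section \ref{sec:cone}, we explain how to cut off a tip and treat type (b).

In Section \ref{sec:vertex}, we treat type (a) and finish the proof.

\section{Dirac operator with a potential}\label{sec:dirac}

\subsection{Notations}
Unmarked norms, divergences, integrals and duals $Y^\flat$ refer to $g$. We write
\begin{itemize}
\item $X$ and $\hat X$ for the outward unit normals of a boundary for $g$ and $\hat g$;
\item $\hat\nabla$ for the Levi-Civita connection of $\hat g$;
\item $\omega$ for the pull-back to $M$ of the $2$-form $K\,\dd A_{S^2}$;
\item $\|L\|$ for the sum of the singular values of a linear map $L$ from $(T_xM,g)$, or from a subspace of it, to $(T_xM,\hat g)$. This is a norm.
\end{itemize}

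\begin{definition}
A quadruple $(\Omega,\eta,V,Y)$ is \emph{admissible} if $\Omega\subset M$ is a compact connected region with smooth boundary and $\chi(\Omega)>0$, on which $g$ is smooth and $\psi>0$; $\eta$ is a smooth $\hat g$-unit vector field along $\partial\Omega$ which nowhere equals $-\hat X$; and $V,Y$ are smooth vector fields on $\Omega$.
\end{definition}

To such data we attach the following functions on $\Omega$ and on $\partial\Omega$:
\begin{align*}
\mu&=R_g-2|\omega|+\tfrac32|V|_{\hat g}^2-2\|\hat\nabla V+Y^\flat\otimes V\|+4\Div Y-4|Y|^2,\\
\beta&=H_g-\|\hat\nabla\eta\|-\hat g(V,\eta)-2g(Y,X).
\end{align*}

\subsection{The integral inequality}

\begin{proposition}\label{inequality}
For admissible data there is a Lipschitz function $f\geqslant0$ on $\Omega$, not identically zero, such that
\begin{equation}\label{eq:main}
\int_\Omega(4E^2+\mu f^2)+2\int_{\partial\Omega}\beta f^2\leqslant0,
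\end{equation}
where $E=\max\{0,\ |\dd f|-(\frac14|V|_{\hat g}+|Y|)f\}$.
\end{proposition}

\begin{proof}
\emph{The operator.} Let $B$ be the positive self-adjoint endomorphism of $T\Omega$ with $|B\xi|=|\xi|_{\hat g}$. On real differential forms, with the inner product given by $g$, put
\[
c(e)=e^\flat\wedge{}-\iota_e,\qquad \hat c(\xi)=(B\xi)^\flat\wedge{}+\iota_{B\xi}.
\]
Then $c(e)$ is skew with square $-|e|^2$, $\hat c(\xi)$ is symmetric with square $|\xi|_{\hat g}^2$, and the two anticommute. Let $e_i$ and $\hat e_i$ be orthonormal frames for $g$ and $\hat g$, with $\hat e_3=\partial_s$. Let $\nabla^g$ be the Levi-Civita connection of $g$ and $\Theta=\hat\nabla-B^{-1}\circ\nabla^g\circ B$. The connection $\nabla_e=\nabla^g_e+\frac14\sum_i\hat c(\Theta_e\hat e_i)\hat c(\hat e_i)$ on forms is metric, preserves parity, and satisfies
\[
[\nabla_e,c(e')]=c(\nabla^g_ee'),\qquad[\nabla_e,\hat c(\xi)]=\hat c(\hat\nabla_e\xi).
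\]
Thus $D=\sum_ic(e_i)\nabla_{e_i}$ is the Dirac operator of $g$ twisted by the spinors of $\hat g$. The twisting curvature is $\frac12\omega\,\hat c(\hat e_1)\hat c(\hat e_2)$, and the Lichnerowicz formula \cite[Theorem II.8.17]{LM} reads
\begin{equation}\label{eq:lich}
D^2=\nabla^*\nabla+\tfrac14R_g+\tfrac12\sum_{i<j}\omega(e_i,e_j)c(e_i)c(e_j)\hat c(\hat e_1)\hat c(\hat e_2).
\end{equation}
The last term has operator norm $\frac12|\omega|$, as one sees by taking $e_3\in\ker\omega$.

\emph{Existence.} We claim that there is a smooth even form $\sigma\not\equiv0$ with
\begin{equation}\label{eq:bvp}
D\sigma=\tfrac34\hat c(V)\sigma\ \text{ in }\Omega,\qquad c(X)\sigma=\hat c(\eta)\sigma\ \text{ on }\partial\Omega .
\end{equation}
The boundary condition says that $\sigma$ is fixed by the symmetric involution $\hat c(\eta)c(X)$. Its two eigenbundles are interchanged by $c(X)c(e)$ for every unit vector $e$ tangent to $\partial\Omega$. A local boundary condition with this property is elliptic: the problem is Fredholm from $H^1$ to $L^2$ and its kernel is smooth \cite[Sections 7 and 8]{BB}. The index, from even to odd forms, is unchanged by terms of order zero and by homotopies of $\eta$. Since $\eta\neq-\hat X$, we can deform $\eta$ to $\hat X$, and then to $B^{-1}X$, which also points outward. We arrive at $\dd+\dd^*$ with the absolute boundary condition $\iota_X\sigma=0$. By the Hodge theorem \cite[Chapter 5, Section 9]{Ta}, its kernel and cokernel are the even and the odd cohomology of $\Omega$. So the index is $\chi(\Omega)>0$, and the claim follows.

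\emph{The estimate.} Put $Q(e,\xi)=\langle c(e)\sigma,\hat c(\xi)\sigma\rangle$. The singular value decomposition gives
\begin{equation}\label{eq:svd}
\Big|\sum_iQ(e_i,Le_i)\Big|\leqslant\|L\|\,|\sigma|^2 .
\end{equation}
Take $e_3=X$ on the boundary. Integrating \eqref{eq:lich} by parts,
\[
\int_\Omega|D\sigma|^2\geqslant\int_\Omega\Big(|\nabla\sigma|^2+\tfrac14(R_g-2|\omega|)|\sigma|^2\Big)+\int_{\partial\Omega}\mathcal B,
\]
where $\mathcal B=-\sum_{j\leqslant2}\langle c(X)c(e_j)\nabla_{e_j}\sigma,\sigma\rangle$. Differentiating the boundary condition gives
\[
c(X)\nabla_{e_j}\sigma-\hat c(\eta)\nabla_{e_j}\sigma=\hat c(\hat\nabla_{e_j}\eta)\sigma-c(\nabla^g_{e_j}X)\sigma,\qquad j=1,2 .
\]
Pair this with $c(e_j)\sigma$ and sum over $j$. Each term on the left contributes $-\mathcal B$; for the second one, use $\hat c(\eta)c(e_j)\sigma=-c(e_j)c(X)\sigma$. Hence
\[
2\mathcal B=H_g|\sigma|^2-\sum_{j\leqslant2}Q(e_j,\hat\nabla_{e_j}\eta)\geqslant(H_g-\|\hat\nabla\eta\|)|\sigma|^2 .
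\]
Let $T_e\sigma=\nabla_e\sigma+\frac13c(e)D\sigma=\nabla_e\sigma+\frac14c(e)\hat c(V)\sigma$. Then $|\nabla\sigma|^2=|T\sigma|^2+\frac13|D\sigma|^2$ and $|D\sigma|^2=\frac9{16}|V|_{\hat g}^2|\sigma|^2$, so
\begin{equation}\label{eq:first}
\int_\Omega\Big(4|T\sigma|^2+(R_g-2|\omega|-\tfrac32|V|_{\hat g}^2)|\sigma|^2\Big)+2\int_{\partial\Omega}(H_g-\|\hat\nabla\eta\|)|\sigma|^2\leqslant0 .
\end{equation}
Define a vector field $J$ by $g(J,e)=Q(e,V)$. By \eqref{eq:bvp}, we have $g(J,X)=\hat g(V,\eta)|\sigma|^2$ on $\partial\Omega$, and
\begin{align*}
\Div J&=2\langle D\sigma,\hat c(V)\sigma\rangle+\sum_iQ(e_i,\hat\nabla_{e_i}V)\\
&=\tfrac32|V|_{\hat g}^2|\sigma|^2+\sum_iQ(e_i,\hat\nabla_{e_i}V),\\
\Div(|\sigma|^2Y)&=|\sigma|^2\Div Y+2\langle T_Y\sigma,\sigma\rangle+\tfrac12Q(Y,V).
\end{align*}
Add to \eqref{eq:first} the divergence theorem for $2J+4|\sigma|^2Y$, complete the square, and apply \eqref{eq:svd} with $L=\hat\nabla V+Y^\flat\otimes V$. The result is
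\[
\int_\Omega\big(4|T\sigma+Y^\flat\otimes\sigma|^2+\mu|\sigma|^2\big)+2\int_{\partial\Omega}\beta|\sigma|^2\leqslant0 .
\]
Take $f=|\sigma|$. Since $|\dd f(e)|\leqslant|\nabla_e\sigma|$, we have $E\leqslant|T\sigma+Y^\flat\otimes\sigma|$ almost everywhere.
\end{proof}

\subsection{Analysis of the comparisons}
Let $\bar h=2\psi'/\psi$ and $V_0=\bar h\,\partial_s$. We call $(M,\hat X,V_0,0)$ the \emph{model data} and denote their functions $\mu,\beta$ by $\mu_0,\beta_0$. These are defined away from the singular points of $M$.

\begin{lemma}\label{model}
We have $\beta_0\geqslant0$ on $\partial_sM$ and on the disk of an end of type {\upshape(c)}. Moreover $\mu_0\geqslant0$, and $g=\bar g$ at each point of $M'$ where $\mu_0=0$.
\end{lemma}

\begin{proof}
The shape operator $\hat\nabla\hat X$ is non-negative and $g\geqslant\psi^2\hat g$, so $\|\hat\nabla\hat X\|\leqslant H_{\hat g}/\psi$. The conformal change formula is $H_{\bar g}=H_{\hat g}/\psi+\hat g(V_0,\hat X)$. Hence $\beta_0\geqslant H_g-H_{\bar g}\geqslant0$.

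Next, $\hat\nabla V_0=\bar h'\dd t\otimes\partial_s$ with $\bar h'<0$, and $R_{\bar g}+\frac32\bar h^2+2\bar h'=2K/\psi^2$. Complete $\dd t$ to a $\bar g$-orthonormal coframe $\dd t,\theta^1,\theta^2$. Then
\[
\mu_0=(R_g-R_{\bar g})+2K\psi^{-2}(1-|\theta^1\wedge\theta^2|)+2|\bar h'|(1-|\dd t|).
\]
The form $\bar g^{-1}-g^{-1}$ on covectors is non-negative, so each term is non-negative. If $\mu_0=0$, then $|\dd t|=|\theta^1|=|\theta^2|=1$. The form then has zero trace, so it vanishes.
\end{proof}

\subsection{Consequences of convexity}
From now on geodesics refer to $\hat g$, and $M'$ is viewed in $\mathbb R\times S^2$ using the coordinate $s$. A region whose boundary has non-negative second fundamental form is locally convex, that is, it contains the short geodesic between any two of its points near a given point \cite{Bis,BCGS}.

Fix $\rho>0$ much smaller than the convexity radius of $S^2$, and call an open geodesic disk $U\subset S^2$ \emph{small} if its radius is at most $\rho$. Two points $x,q\in\mathbb R\times U$ are then joined by a unique geodesic $[0,1]\to\mathbb R\times U$. Its initial velocity $\overrightarrow{xq}$ depends smoothly on $x$ and $q$.

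\begin{lemma}\label{convex}
The following hold.
\begin{enumerate}[\upshape(i)]
\item If $U$ is small, each component $\mathcal C$ of $M'\cap(\mathbb R\times U)$ contains the geodesic between any two of its points. Hence
\begin{equation}\label{eq:support}
\hat g(\hat X,\overrightarrow{xq})\leqslant0\qquad\text{for }x\in\mathcal C\cap\partial_sM,\ q\in\mathcal C,
\end{equation}
with strict inequality if $q$ is an interior point.
\item Any two interior points of $M'$ are joined by a geodesic in the interior of $M'$ whose projection to $S^2$ has length at most $\pi/\sqrt{\min K}$.
\item The map $t:M'\to(t_-,t_+)$ is a trivial bundle whose fibre is connected and has positive Euler characteristic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be small or $U=S^2$. A path in $M'\cap(\mathbb R\times U)$ lies in the interior of some $I\times U'$, where $I$ is a compact interval in $s(M')$, and $U'\subset U$ is a closed concentric disk or $S^2$. The set $M'\cap(I\times U')$ is compact and locally convex. So a shortest path in it with the same endpoints is a geodesic. This gives (i); the inequality is strict for interior $q$ because $q$ can be moved in any direction.

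Take $U=S^2$ and interior endpoints. If the shortest path met $\partial_sM$, it would be tangent to it at the first contact, contrary to the strict form of \eqref{eq:support}. So it minimizes among all nearby curves. Let $l$ be the length of its projection. The second variation in the direction $\sin(\pi\tau)n$, where $\tau\in[0,1]$ and $n$ is the unit normal of the projection in $S^2$, gives $l^2\min K\leqslant\pi^2$. This is (ii).

Any two points of $M'$ are joined by a geodesic in $M'$, and $s$ is affine along geodesics. So the level sets of $t$ are connected. Also $\hat X\neq\pm\partial_s$ on $\partial_sM$, since $s$ has no maximum or minimum on $M'$. Thus $t$ is a proper submersion on both $M'$ and $\partial_sM$, hence a trivial bundle. Its fibres have $K>0$ and convex or empty boundary, so the Gauss--Bonnet theorem gives (iii).
\end{proof}

\subsection{From approximation to rigidity}
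A \emph{slab} is a set $N=M\cap\{t_1\leqslant t\leqslant t_2\}$ with $t_1<t_2$, where $t_1=t_-$ or $t_2=t_+$ is allowed only at an end of type (c). Its interior dihedral angles lie in $(0,\pi]$. (At an end of type (c), a zero angle is excluded by letting $x$ tend to the edge in \eqref{eq:support} with $q$ fixed.) By Lemma \ref{convex}, a slab is a compact connected Lipschitz region with $\chi(N)>0$.

\begin{definition}\label{approx}
An \emph{approximation over} a slab $N$ is a family of admissible data $(\Omega_\eps,\eta_\eps,V_\eps,Y_\eps)$ such that, with $N_\eps=N\cap\Omega_\eps$ and as $\eps\to0$,
\begin{enumerate}[\upshape(i)]
\item $\mu\geqslant0$ on $\Omega_\eps\setminus N$ and $\beta\geqslant0$ on $\partial\Omega_\eps\setminus N$;
\item $V_\eps-V_0\to0$ and $Y_\eps\to0$ in $C^1(N_\eps)$, and $\min\{\beta,0\}\to0$ in $L^2(\partial\Omega_\eps)$;
\item there are uniformly bi-Lipschitz homeomorphisms $N\to N_\eps$ which converge uniformly to the identity.
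\end{enumerate}
\end{definition}

\begin{proposition}\label{rigidity}
If there is an approximation over $N$, then $g=\bar g$ on $N$.
\end{proposition}

\begin{proof}
Note first that a function $F\geqslant0$ in $H^1$ with $|\dd F|\leqslant CF$ on a compact connected Lipschitz region is either zero or bounded below by a positive constant. Indeed, the oscillation of $\log(F+\delta)$ is bounded independently of $\delta>0$.

Let $f_\eps$ and $E_\eps$ be given by Proposition \ref{inequality}. If $f_\eps$ vanished on $N_\eps$, then \eqref{eq:main} and (i) would give $E_\eps=0$ on $\Omega_\eps$, and so $f_\eps\equiv0$. We may therefore normalize $f_\eps$ to have norm one in $H^1(N_\eps)$. By (iii), the trace maps $H^1(N_\eps)\to L^4(\partial N_\eps)$ are uniformly bounded. So (i), (ii) and H\"older's inequality give $\int_{\partial\Omega_\eps}\beta f_\eps^2\geqslant-o(1)$. Since $\mu-\mu_0\to0$ uniformly on $N_\eps$, it follows from \eqref{eq:main} that
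\[
\int_{N_\eps}(4E_\eps^2+\mu_0f_\eps^2)\to0 .
\]
Let $F_\eps$ be the pull-back of $f_\eps$ to $N$. Its $H^1$ norm is bounded above and below, and $|\dd F_\eps|\leqslant CF_\eps$ up to an error which tends to zero in $L^2$. Hence its $L^2$ norm is bounded below. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $F\not\equiv0$ with $|\dd F|\leqslant CF$ and $\int_N\mu_0F^2=0$. Then $F>0$, so $\mu_0=0$ on $N$, and Lemma \ref{model} applies.
\end{proof}

We obtain approximations by changing the model data in disjoint neighborhoods of the two ends. In every case $\Omega_\eps$ is a slab with rounded edges, so it is connected and $\chi(\Omega_\eps)>0$. The other requirements can be checked at each end separately. We say that an end \emph{can be closed} if they can be met there, by changes in an arbitrarily small neighborhood, with $N$ reaching arbitrarily close to that end. The reflection $t\mapsto-t$ preserves the hypotheses and the field $V_0$, so we only discuss the lower end.

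\subsection{Rounding an edge}\label{sec:edge}
Let $\Gamma$ be the lower edge of a slab, and let $\alpha,\bar\alpha\in[0,\pi)$ be the angles between the outward normals of its two faces. Extend $g$ smoothly across $\Gamma$. Choose Fermi coordinates $(\theta,x,y)$ for $g$ about $\Gamma$, with $\partial_y$ the inner bisector of the faces. Then $g=\dd\theta^2+\dd x^2+\dd y^2+O(|x|+|y|)$, and near $\Gamma$ the slab is $\{y\geqslant\phi\}$, where
\[
\phi=b(\theta)|x|+x^2\kappa(\theta,x),\qquad b=\tan(\alpha/2).
\]
The function $\kappa$ is smooth up to $x=0$ from each side. Fix a constant $\kappa_0\geqslant\kappa$. Fix also a smooth convex function $m$ with $m(u)=|u|$ for $|u|\geqslant\frac12$, and a cutoff $0\leqslant\zeta\leqslant1$ supported in $(-1,1)$ and equal to $1$ near $0$. We round the edge by replacing $\phi$ with the smooth function
\[
\phi_\eps=b\,\eps\,m(x/\eps)+x^2\big(\kappa+\zeta(x/\eps)(\kappa_0-\kappa)\big)\geqslant\phi .
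\]
It agrees with $\phi$ outside the strip $|x|\leqslant\eps$. On the strip,
\begin{equation}\label{eq:graph}
\dd\phi_\eps=b\,m'\,\dd x+O(\eps),\qquad\partial^2\phi_\eps=\eps^{-1}b\,m''\,\dd x^2+O(1).
\end{equation}
Since $|m'|\leqslant1$, a fixed vector field which points strictly inward along both faces also does so along the rounded boundary when $\eps$ is small.

\begin{lemma}\label{face}
An end of type {\upshape(c)} can be closed.
\end{lemma}

\begin{proof}
Take $t_1=t_-$, round the edge as above, and keep $V=V_0$ and $Y=0$. For a fixed small $\delta$, the maps $y\mapsto y+\zeta((y-\phi)/\delta)(\phi_\eps-\phi)$ satisfy Definition \ref{approx}(iii). The rounded strip has area $O(\eps)$, and off the strip we keep $\eta=\hat X$, so that $\beta=\beta_0\geqslant0$. It therefore suffices to define $\eta$ on the strip with $\beta\geqslant-C$.

Let $\vartheta=\arctan(b\,m'(x/\eps))$ and $\lambda=\frac12+\vartheta/\alpha\in[0,1]$. As $\alpha=2\arctan b$, the quantity $\lambda$ is a smooth function of $b$ and $m'$, even at $b=0$. By \eqref{eq:graph}, on the graph of $\phi_\eps$ we have $|\dd\lambda|=O(\eps^{-1})$ and
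\[
H_g=\frac{\eps^{-1}b\,m''}{(1+b^2m'^2)^{3/2}}+O(1)=|\dd\vartheta|+O(1)=\alpha|\dd\lambda|+O(1).
\]
Extend the $\hat g$-normals of the faces $x\leqslant0$ and $x\geqslant0$ to smooth $\hat g$-unit fields $\hat X_0$ and $\hat X_1$ near $\Gamma$. On the strip their angle is $\bar\alpha+O(\eps)<\pi$. Let $\eta$ be the point at the fraction $\lambda$ of the shortest great circle arc from $\hat X_0$ to $\hat X_1$. It is smooth, agrees with $\hat X$ off the strip, and satisfies
\[
\|\hat\nabla\eta\|\leqslant(\bar\alpha+O(\eps))|\dd\lambda|+O(1)\leqslant H_g+O(1),
\]
because $\bar\alpha\leqslant\alpha$. Hence $\beta\geqslant-C$. Finally $\eta\neq-\hat X$, since both $\eta$ and $\hat X$ have negative $\hat g$-inner product with $\partial_y$.
\end{proof}

\section{Construction of potentials (I)}\label{sec:cone}

In this section we give a criterion for closing an end by means of the potential, and we verify it for type (b).

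\subsection{Cutting off a tip}
We call a smooth function $W:(0,\infty)\to(0,\infty)$ a \emph{profile} if
\[
|rW'(r)|\leqslant\tfrac1{24}W(r)^2 .
\]

\begin{lemma}\label{cut}
Suppose that on $M'\cap\{t<t_*\}$, for some $t_*>t_-$, there are a smooth function $r>0$ and smooth vector fields $v,Z$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item $r\to0$ uniformly as $t\to t_-$, $\dd t(v)>0$, and $\hat g(v,\hat X)<0$ on $\partial_sM$.
\item For every profile $W=W(r)$, the fields
\begin{equation}\label{eq:VY}
V=V_0+\frac Wr\,v,\qquad Y=\frac W{1+W}\,Z,\qquad\eta=\hat X
\end{equation}
satisfy $\mu\geqslant0$, and $\beta\geqslant0$ on $\partial_sM$.
\end{enumerate}
Then the lower end can be closed.
\end{lemma}

\begin{proof}
We may decrease $t_*$. Let $N$ begin at any level $t_1\in(t_-,t_*)$. Fix a smooth function $\ell$ on $\mathbb R$ with $\ell=0$ on $(-\infty,0]$, $0\leqslant\ell'\leqslant1$ and $\ell(+\infty)=+\infty$. For $\eps,\delta>0$,
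\[
W(r)=\frac{24}{\delta+\ell(\log(r/\eps))}
\]
is a profile. It equals $24/\delta$ for $r\leqslant\eps$. As $\eps\to0$, it tends to zero in $C^1$ on compact subsets of $(0,\infty)$, uniformly in $\delta$. Use the fields \eqref{eq:VY}, with $V-V_0$ and $Y$ multiplied by a fixed cutoff which is $1$ on $\{t\leqslant t_1\}$ and $0$ near $\{t\geqslant t_*\}$. Then $V-V_0$ and $Y$ tend to zero in $C^1(N)$, and $\beta\geqslant\beta_0-o(1)$ on $N\cap\partial_sM$.

Given $\eps$, cut $M$ at a level below $t_1$ on which $r<\eps$, and discard the lower part. By (i), $v$ points strictly inward along the cut and along $\partial_sM$. Round the edge, if there is one, inside $\{r<\eps,\ t<t_1\}$ so that this remains true (see Subsection \ref{sec:edge}). Take $\eta=\hat X$ on the new part of the boundary. There $|Y|\leqslant|Z|$, so
\[
\beta\geqslant-C_\eps+\frac{24}{\delta r}\,|\hat g(v,\hat X)|
\]
with $C_\eps$ independent of $\delta$. This is positive once $\delta=\delta(\eps)$ is small. On the rest of $\{t<t_1\}$, the signs required in Definition \ref{approx} are given by (ii).
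\end{proof}

\subsection{Ends where $\psi$ vanishes}
Assume that the lower end is of type (b). Then $s\to-\infty$ as $t\to t_-$. The field $\partial_s$ need not point inward, but a small tilt corrects this.

\begin{lemma}\label{tilt}
Near the lower end of $M'$ there is a smooth vector field $v$ with $\dd s(v)=1$ and $\hat g(v,\hat X)<0$ on $\partial_sM$, such that $|v-\partial_s|_{\hat g}+|\hat\nabla v|_{\hat g}=O(1/|s|)$.
\end{lemma}

\begin{proof}
Cover $S^2$ by finitely many disks $U_i$ of radius $\rho/2$, and let $2U_i$ be the concentric disks of radius $\rho$. For integers $k\ll0$, put $G_{ik}=(k-1,k+1)\times U_i$. Fix an interior point $x_0$ of $M'$.

Let $\mathcal C$ be a component of $M'\cap(\mathbb R\times2U_i)$ which meets $G_{ik}$. Join an interior point of $\mathcal C\cap G_{ik}$ to $x_0$ as in Lemma \ref{convex}(ii). The projection of this geodesic has bounded length, so a fixed initial fraction of the geodesic stays in $\mathcal C$. Thus $\mathcal C$ has an interior point $q$ with $s(q)-k\geqslant c_0|k|$, where $c_0>0$ is independent of $i$, $k$ and $\mathcal C$. On $\mathcal C\cap G_{ik}$ set
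\[
v_{ik}(x)=\frac{\overrightarrow{xq}}{s(q)-s(x)} .
\]
The $S^2$ component of $\overrightarrow{xq}$ is uniformly bounded in $C^1$. Hence $\dd s(v_{ik})=1$ and $v_{ik}-\partial_s=O(1/|k|)$ in $C^1$. By Lemma \ref{convex}(i), $\hat g(v_{ik},\hat X)<0$. Doing this for each $\mathcal C$ defines $v_{ik}$ on $M'\cap G_{ik}$. Now patch these fields with a partition of unity subordinate to the $G_{ik}$ and invariant under integer translations in $s$.
\end{proof}

\begin{proposition}\label{cone}
An end of type {\upshape(b)} can be closed.
\end{proposition}

\begin{proof}
We apply Lemma \ref{cut} with $r=t-t_-$, $Z=0$ and $v$ from Lemma \ref{tilt}. Condition (i) holds. Put $w=W/r$. On $\partial_sM$ we have $\beta=\beta_0-w\,\hat g(v,\hat X)>0$.

Since $\log\psi$ is concave,
\[
r\bar h\geqslant2\log\frac{\psi(t_-+2r)}{\psi(t_-+r)}\longrightarrow2\log2>1\qquad\text{as }r\to0 .
\]
Since $g\geqslant\bar g$, we have $|\dd r|\leqslant1$ and $\|\hat\nabla v\|=o(1/\psi)=o(1/r)$. Also $1\leqslant|v|_{\hat g}\leqslant1+o(1)$. For small $r$, therefore,
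\begin{align*}
r^2(\mu-\mu_0)&\geqslant r^2\big(3\bar hw+\tfrac32w^2-2|\dd w|\,|v|_{\hat g}-2w\|\hat\nabla v\|\big)\\
&\geqslant3W+\tfrac32W^2-(2+o(1))\big(W+\tfrac1{24}W^2\big).
\end{align*}
The term $o(1)$ does not depend on $W$. So $\mu\geqslant\mu_0\geqslant0$ for all profiles if $t_*$ is close to $t_-$.
\end{proof}

\section{Construction of potentials (II)}\label{sec:vertex}

In this section the lower end is of type (a), with $P_-\cap M=\{p\}$. Now $\bar h$ is bounded, and the field $Y$ supplies the positivity which came from $3\bar hw$ in Proposition \ref{cone}.

\subsection{Coordinates and geometry of the tip}
Use the exponential map of $\hat g$ at $p$ and a $g$-orthonormal basis of $T_p\bar M$ to define coordinates $x=(x^1,x^2,x^3)$. Let $r=|x|$ be the Euclidean norm in these coordinates. By continuity, $g_{ij}=\delta_{ij}+o(1)$ as $r\to0$.

Since $M$ is compact, the sets $M'\cap\{t<t_0\}$ shrink to $p$ as $t_0\to t_-$. They are connected by Lemma \ref{convex}(iii). Fix $t_0$ so close to $t_-$ that this set lies in the coordinate chart and over a small disk. Then Lemma \ref{convex}(i) applies to any two of its points. Choose an interior point $q_0$ of it, and for $t(x)<t(q_0)$ put
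\[
v(x)=\overrightarrow{xq_0}\,/\,|\overrightarrow{xq_0}|_{\hat g}.
\]
This field is smooth up to $p$, and $\dd t(v)>0$.

\begin{lemma}\label{tip}
There is $c_0>0$ such that, as $x\to p$ along $\partial_sM$,
\[
\hat g(v,\hat X)\leqslant-c_0\qquad\text{and}\qquad g(\partial_r,X)\leqslant o(1).
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:support}, applied to all $q$ in a fixed ball about $q_0$.

The covector $g(\cdot,X)$ is a bounded positive multiple of $\hat g(\cdot,\hat X)$. So for the second inequality it suffices to show that $\hat g_p(n,\xi)\leqslant0$ whenever $x_j\to p$ in $\partial_sM$, $x_j/|x_j|\to\xi$ and $\hat X(x_j)\to n$. Fix $k$. The radial segment from $p$ to $x_k$ lies in $M$, as it is the limit of the geodesics from $x_j$ to $x_k$. For large $j$ it contains $q_j=2|x_j|\,x_k/|x_k|$, and $\overrightarrow{x_jq_j}=q_j-x_j+O(|x_j|^2)$. Divide \eqref{eq:support} by $|x_j|$ and let $j\to\infty$ to get $\hat g_p(n,2x_k/|x_k|-\xi)\leqslant0$. Then let $k\to\infty$.
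\end{proof}

\subsection{Ends with a vertex}

\begin{proposition}\label{vertex}
An end of type {\upshape(a)} can be closed.
\end{proposition}

\begin{proof}
We apply Lemma \ref{cut} with the above $r$ and $v$, and with
\[
Z=\frac{\partial_r}{r\sqrt{\det g_{ij}}} .
\]
Condition (i) holds near $p$. Let $W$ be a profile, and put $w=W/r$ and $z=W/(1+W)$. Then $z\leqslant\min\{1,W\}$, $W(1-z)=z$ and $|rz'|\leqslant W^2/24$. All error terms below refer to $r\to0$ and are uniform in $W$. By Lemma \ref{tip},
\[
r(\beta-\beta_0)=-W\hat g(v,\hat X)-2z\,g(rZ,X)\geqslant(c_0-o(1))W .
\]

We turn to $\mu$. Because of the determinant in $Z$, no derivative of $g$ enters the divergence of $Y=zZ$. We have
\[
r^2\Div Y=\frac{z+rz'}{\sqrt{\det g_{ij}}},\qquad rY^\flat=z\,(\dd r+o(1)),\qquad|\dd r|=1+o(1).
\]
Since $V_0$ and $\hat\nabla v$ are bounded, $r^2(|V|_{\hat g}^2-|V_0|_{\hat g}^2)=W^2+o(W)$, and
\begin{align*}
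r^2(\hat\nabla V+Y^\flat\otimes V-\hat\nabla V_0)&=r^2(\dd w+wY^\flat)\otimes v+o(W)\\
&=(rW'-W+Wz)\,\dd r\otimes v+o(W)\\
&=(rW'-z)\,\dd r\otimes v+o(W).
\end{align*}
Inserting these in the definition of $\mu$,
\begin{align*}
r^2(\mu-\mu_0)&\geqslant\tfrac32W^2-2\big(z+\tfrac1{24}W^2\big)+4\big(z-\tfrac1{24}W^2\big)-4z^2-o(W+W^2)\\
&=\tfrac54W^2+2z-4z^2-o(W+W^2).
\end{align*}
From $(1+W)^2\geqslant4W$ and $W-z=Wz$ we get $4z^2\leqslant W\leqslant W^2+z$. Hence
\[
\tfrac54W^2+2z-4z^2\geqslant\tfrac14W^2+z\geqslant\tfrac18(W+W^2).
\]
So $\mu\geqslant\mu_0\geqslant0$ and $\beta\geqslant\beta_0\geqslant0$ for all profiles if $t_*$ is close to $t_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both ends can be closed, by Lemma \ref{face} and Propositions \ref{cone} and \ref{vertex}. So every point of $M'$ lies in a slab over which there is an approximation. Proposition \ref{rigidity} gives $g=\bar g$.
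\end{proof}

\end{document}
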